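\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper]{geometry}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\CP{\mathbb{CP}}
\def\RP{\mathbb{RP}}
\newcommand{\tri}{\mathbin{\triangle}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title{Ordinary planes, cuttings, and the full range\\ of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ points in real projective $3$-space, no three collinear, span at most $Kn^2$ planes containing exactly three of the points.
Ball described such sets for $K=o(n^{1/7})$, and Lin and Swanepoel gave a finer description for $K=O(n^{1/8})$.
We prove the finer description for every $K$: the set differs in $O(K)$ points from a planar set, a prism, an antiprism, or a coset on an elliptic or acnodal space quartic.
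We also remove the restriction on $K$ from the corresponding theorem in each higher dimension.
The main new step uses cuttings at a sequence of scales to merge the local cubic curves found by Green and Tao.
\end{abstract}

\section{Introduction}

Let $P$ be a finite set of points in $\RP^d$, any $d$ of which span a hyperplane.
A hyperplane is \emph{ordinary} if it contains exactly $d$ points of $P$.
For $d=2$ these are the ordinary lines of the Sylvester--Gallai theorem.
Green and Tao \cite{GT} showed that if $n$ points in the plane span at most $Kn$ ordinary lines, where $K\ge1$ and $n\ge\exp\exp(CK^C)$, then all but $O(K)$ of them lie on a cubic curve.

For $d=3$ our assumption is that no three points are collinear. Without it there may be no ordinary planes at all, as Motzkin \cite{Mo} observed.
Ball \cite{Ba} proved that if such a set spans at most $Kn^2$ ordinary planes and $K=o(n^{1/7})$, then all but $O(K)$ of its points lie on the intersection of two quadrics.
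Lin and Swanepoel \cite[Theorem 1.1]{LS1} identified the configurations precisely, assuming $n\ge C\max\{K^8,1\}$.
As far as we know, these ranges have not been improved since.

Our main result is that no relation between $n$ and $K$ is needed.
Consider the $2m$ points
\[ \bigl(\cos\tfrac{2k\pi}{m},\ \sin\tfrac{2k\pi}{m},\ 1\bigr),\quad \bigl(\cos(\theta+\tfrac{2k\pi}{m}),\ \sin(\theta+\tfrac{2k\pi}{m}),\ -1\bigr),\qquad 0\le k<m. \]
A projective image of this set is a \emph{prism} if $\theta=0$ and an \emph{antiprism} if $\theta=\pi/m$.
Elliptic and acnodal curves, and their closed cosets, are defined in Section~\ref{sec:curves}.

\begin{theorem}[Full structure theorem]\label{thm:main}
Let $K>0$, and let $P$ be a set of $n$ points in $\RP^3$, no three collinear, that spans at most $Kn^2$ ordinary planes.
Then $P$ differs in $O(K)$ points from one of the following:
\begin{enumerate}[label=(\roman*)]
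\item a subset of a plane;
\item a prism or an antiprism;
\item a closed coset on an elliptic or acnodal space quartic.
\end{enumerate}
The implied constant is absolute.
\end{theorem}

In particular, a set with $o(n^3)$ ordinary planes differs from one of these configurations in $o(n)$ points.

Ball and Jimenez \cite{BJ} treated $d=4$ for $K=o(n^{1/7})$, and Lin and Swanepoel \cite{LS2} treated all $d\ge4$ for $n\ge C_dK^8$.
These restrictions can also be removed. Unlike \cite{LS2}, we do not track the dependence of the constants on $d$.

\begin{theorem}\label{thm:higher}
Let $d\ge4$ and $K>0$. Let $P$ be a set of $n$ points in $\RP^d$, any $d$ of which span a hyperplane, with at most $Kn^{d-1}$ ordinary hyperplanes.
Then $P$ differs in $O_d(K)$ points from a subset of a hyperplane, or from a closed coset on an elliptic or acnodal curve of degree $d+1$.
\end{theorem}

Both theorems are best possible for every set $P$, in the following sense.
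Let $\operatorname{dist}(P)$ be the least value of $|P\tri X|$ over the configurations $X$ listed in the relevant theorem.

\begin{corollary}\label{cor:sharp}
Let $d\ge3$. If $P$ is a set of $n$ points spanning $\RP^d$, any $d$ of which span a hyperplane, then it has $\Theta_d\bigl((1+\operatorname{dist}(P))\,n^{d-1}\bigr)$ ordinary hyperplanes.
\end{corollary}

An \emph{ordinary circle} of a planar set contains exactly three of its points.
The structure theorems for circles in \cite{Ba,LMMSSZ,LS1} also extend to the whole range.

\begin{corollary}\label{cor:circles}
Let $K\ge1$. If $n$ points in the Euclidean plane span at most $Kn^2$ ordinary circles, then their stereographic lift differs in $O(K)$ points from a configuration of Theorem~\ref{thm:main} that lies on the sphere.
\end{corollary}

Green and Tao \cite[Section 1]{GT} raised the possibility that their planar description persists for sets with $o(n^2)$ ordinary lines.
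We do not settle this in general, but we obtain it when the number of collinear points is bounded.

\begin{corollary}\label{cor:plane}
There is an absolute constant $C$ with the following property. Let $K\ge1$, and let $Q$ be a set of $n\ge CMK$ points in $\RP^2$, at most $M$ on any line, with at most $Kn$ ordinary lines.
Then $Q$ differs in $O(K)$ points from a coset on an elliptic or acnodal cubic.
\end{corollary}

\subsection*{A note on the methods}

We follow Ball in projecting from points of $P$, and Lin and Swanepoel in recovering a space curve from its projections and in inducting on $d$.
Both earlier proofs lose powers of $K$ through the intermediate structure theorem of Green and Tao, which we do not use.

We do use Green and Tao's observation that the dual line arrangement looks like a triangular grid near most vertices, and that each piece of grid comes from a cubic.
When $K$ is a small multiple of $n$, these pieces may have bounded size.
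We merge them as follows. In a cell crossed by $R$ lines, two irreducible curves of degree at most three share at most nine of the lines. The curves that account for many more than $\sqrt R$ lines are therefore almost disjoint.
Averaging over a cutting takes us from scale $r$ to scale $r^{4/3}$, and the losses are summable (Proposition~\ref{prop:large}).
This argument does not apply to cubics consisting of three lines. In space, however, a typical coplanar quadruple cannot give such a cubic in the projections from two of its points (Lemma~\ref{lem:inter}).

\subsection*{Notation}

Two sets are \emph{$O(K)$-close} if their symmetric difference has $O(K)$ elements.
Implied constants may depend on $d$ and on the constants implied in the hypotheses of the statement being proved.
The condition $n\ge CK$ always means that $C$ is sufficiently large in terms of these.
Curves are complex projective curves.
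We write $\pi_p$ for the projection from a point $p$, and $\pi_p(\delta)$ for the Zariski closure of the image of a curve $\delta$.
For $p\in P$ we put $Q_p=\pi_p(P\setminus\{p\})$. When $d\ge3$, this set has $|P|-1$ points, and its ordinary hyperplanes correspond to the ordinary hyperplanes of $P$ through~$p$.

\section{Tools}

\subsection{B\'ezout's theorem and projections}

We use B\'ezout's theorem in the form that the degrees of the irreducible components of $X\cap Y$ sum to at most $\deg X\deg Y$, for pure-dimensional $X,Y\subset\CP^d$ \cite[Example 12.3.1]{Fu}.
We also use Chasles's theorem \cite[Proposition 4.1]{GT}: if two triples of lines meet in nine distinct points, then a cubic through eight of the points contains the ninth.

If $p$ is a smooth point of an irreducible curve $\delta$ and $\pi_p$ is birational on $\delta$, then $\deg\pi_p(\delta)=\deg\delta-1$.
The following quantitative trisecant lemma is proved for $d=3$ in \cite[Section 2.2]{LS1}. The general case follows by a generic projection to $\CP^3$; see also \cite[Section 2.2]{LS2}.

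\begin{lemma}[Lin--Swanepoel]\label{lem:proj}
Let $\delta\subset\CP^d$ be an irreducible non-planar curve of degree at most $e$.
\begin{enumerate}[label=(\roman*)]
\item All but $O_e(1)$ points $p\in\delta$ are smooth points such that $\pi_p$ is birational on $\delta$.
\item If $\delta'\ne\delta$ is an irreducible curve with $2\le\deg\delta'\le e$, then $\pi_p(\delta')=\pi_p(\delta)$ for only $O_e(1)$ points $p\in\delta$.
\end{enumerate}
\end{lemma}

\subsection{Counting tools}

We need two classical facts about $n$ points in the real plane.
If they are not collinear, they span at least $3n/7$ ordinary lines (Kelly and Moser \cite{KM}).
If at most $n-k$ of them lie on any line, they span $\Omega(kn)$ lines (Beck \cite{Be}).
We also need the cutting lemma \cite{CF}, \cite[Lemma 4.5.3]{Ma}.

\begin{lemma}[Cutting lemma]\label{lem:cut}
Given $n$ lines in $\mathbb R^2$ and $1\le R\le n$, the plane can be subdivided into $O(n^2/R^2)$ triangles, possibly unbounded, such that the interior of each is met by at most $R$ of the lines.
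\end{lemma}

The last tool is a standard inequality of Johnson type.

\begin{lemma}\label{lem:johnson}
Let $S_1,\dots,S_k$ be subsets of a set with at most $R$ elements. If $|S_i|\ge6\sqrt R$ for all $i$ and $|S_i\cap S_j|\le9$ for all $i\ne j$, then $\sum_i|S_i|\le2R$.
\end{lemma}

\begin{proof}
Put $s=\sum_i|S_i|$, so that $k\le s/(6\sqrt R)$. By the Cauchy--Schwarz inequality,
$s^2/R\le\sum_{i,j}|S_i\cap S_j|\le s+9k^2\le s+s^2/(4R)$. Hence $s\le4R/3$.
\end{proof}

\section{Curves and groups}\label{sec:curves}

\subsection{Curves of degree $d+1$}

The facts in this subsection are classical; see \cite[Section 3]{LS2}.
Let $\delta\subset\CP^d$, $d\ge2$, be an irreducible curve of degree $d+1$ that lies in no hyperplane and has infinitely many real points.
Either $\delta$ is smooth of genus one, and we call it \emph{elliptic}, or it has a normalisation $\nu\colon\CP^1\to\delta$ defined over $\mathbb R$.
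In the second case we call $\delta$ \emph{acnodal} if $\nu(z)=\nu(\bar z)$ for some non-real $z$. This point, the acnode, is then the only singularity.

Let $\delta$ be elliptic or acnodal. Once an origin is chosen, its smooth real points form an abelian group $\delta^*$.
There is an $\omega\in\delta^*$ such that $d+1$ points of $\delta^*$, counted with multiplicity, form a hyperplane section exactly when their sum is $\omega$. Any $d$ distinct points of $\delta^*$ span a hyperplane.
In the acnodal case, the coordinate $(t-z)/(t-\bar z)$ on $\RP^1$ identifies $\delta^*$ with the unit circle, up to a rotation.

A \emph{coset on $\delta$} is a coset $x+H$ of a finite subgroup $H$ of $\delta^*$. It is \emph{closed} if $(d+1)x-\omega\in H$. Neither notion depends on the origin.

\subsection{Cycles and B\"or\"oczky sets}

A \emph{cycle} on a real projective line is an orbit of a real projectivity of finite order at least $3$.
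Such a projectivity is conjugate to a rotation. It has two complex conjugate fixed points, the \emph{poles} of the cycle, and one of its powers sends each point of the cycle to the next in cyclic order.
On an acnodal curve, the cosets with at least three points are the images under $\nu$ of the cycles with poles $z,\bar z$.

\begin{lemma}\label{lem:cycle}
If two cycles $D,D'$ on a line satisfy $|D\tri D'|<|D|/4$, then they are equal and have the same poles.
\end{lemma}

\begin{proof}
At most $4|D\tri D'|<|D|$ of the quadruples of cyclically consecutive points of $D\cup D'$ meet $D\tri D'$. So some such quadruple lies in $D\cap D'$.
The projectivities that advance $D$ and $D'$ by one step then agree at three points, and hence coincide.
\end{proof}

A \emph{B\"or\"oczky set} is a projective image $V\cup D$ of the $m$ vertices of a regular polygon together with the $m$ points at infinity on its chords.
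Here $V$ lies on a conic $\sigma$, and $D$ is a cycle on a line $\ell$ with poles $\sigma\cap\ell$.
Projection from a point of $V$ maps the rest of $V$ onto all but one point of $D$.
The next statement combines Lemmas 7.2 and 7.4 of \cite{GT}, in the form quoted in \cite[Section 4.2]{LS1}.

\begin{lemma}[Green--Tao]\label{lem:GT}
Let $K\ge1$, and let $Q$ be a set of $n\ge CK$ points in $\RP^2$ with at most $Kn$ ordinary lines.
\begin{enumerate}[label=(\roman*)]
\item If all but $K$ points of $Q$ lie on an irreducible cubic, then the cubic is elliptic or acnodal, and $Q$ is $O(K)$-close to a coset on it.
\item If all but $K$ points of $Q$ lie on an irreducible conic and a line, with $n/2\pm O(K)$ points on each, then $Q$ is $O(K)$-close to a B\"or\"oczky set.
\end{enumerate}
\end{lemma}

\section{Ordinary lines}\label{sec:lines}

Throughout this section, $Q$ is a non-collinear set of $n\ge30$ points in $\RP^2$ with at most $Kn$ ordinary lines, where $K\ge1$.

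\subsection{Local cubics}

The dual lines $a^*$, $a\in Q$, divide the dual plane into vertices, edges and faces. A vertex $v$ is dual to a line $v^*$ spanned by $Q$, and we call the points of $Q\cap v^*$ the \emph{points of $v$}.
A \emph{flag} is a pair $(a,v)$ where $v$ is a vertex on $a^*$.
An edge is \emph{good} if both its ends have degree $6$ and both adjacent faces are triangles.
By \cite[Proposition 3.1]{GT}, at most $16Kn$ edges are not good.

Call a vertex \emph{regular} if every vertex within graph distance $14$ of it is incident only with good edges. Let $t_a$ be the number of irregular vertices on $a^*$. Then
\begin{equation}\label{eq:t}
\sum_{a\in Q}t_a=O(Kn).
\end{equation}
Indeed, at a vertex of degree other than $6$ no edge is good, so there are $O(Kn)$ flags at vertices incident with an edge that is not good.
Every other irregular vertex is joined to one of these by a path of at most $14$ good edges, and all vertices of such a path have degree $6$.

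The following lemma is a version of the grid argument in \cite[Section 4]{GT}. We include a proof because we need the uniqueness of the cubic.

\begin{lemma}\label{lem:local}
One can assign a cubic $\gamma(v)$ to each regular vertex $v$ so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Let $w$ be a vertex at most six steps from $v$ along a dual line through $v$, possibly $v$ itself. Then $w$ has exactly three points, they lie on $\gamma(v)$, and $w^*$ is not a component of $\gamma(v)$. The thirteen such vertices on each line through $v$ are distinct.
\item If $v$ and $v'$ are adjacent regular vertices, then $\gamma(v)=\gamma(v')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_s$ be the hexagon $\{(i,j,k)\in\mathbb Z^3:i+j+k=0,\ |i|,|j|,|k|\le s\}$ in the triangular lattice.
Every vertex within distance $14$ of $v$ is surrounded by six triangles. Working outwards from $v$, we therefore obtain a map from $H_{14}$ to the arrangement that sends $0$ to $v$ and is an isomorphism around each lattice point.
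Opposite edges at a vertex lie on one line, so lattice lines map into dual lines.
Thus there are $a_i,b_j,c_k\in Q$ such that the image of $(i,j,k)\in H_{14}$ has exactly the three points $a_i,b_j,c_k$.

The $45$ points with indices in $[-7,7]$ are distinct.
Two from different families are different points of a common vertex.
The lines $a_{-7}^*,\dots,a_7^*$ cross $b_0^*$ at $15$ successive vertices. These vertices are distinct, since otherwise $b_0^*$ would have at most $14$ vertices, all of degree $6$, and $n\le29$. The other two families are symmetric.

For $u=(i,j,k)\in H_7$, let $L_u$ be the line through $a_i,b_j,c_k$.
No cubic through the $45$ points contains any $L_u$. Otherwise the residual conic would contain the other $42$ points, and hence at least three different lines $L_{u'}$.

For $u=(i,j,k)\in H_6$, let $N(u)$ consist of the nine points $a_{i+\epsilon},b_{j+\epsilon},c_{k+\epsilon}$ with $\epsilon\in\{-1,0,1\}$.
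The lines belonging to the six neighbours of $u$, taken alternately, form two triples that meet exactly in $N(u)$. So Chasles's theorem applies to $N(u)$.
If $u,u',u''$ form a lattice triangle, only one point of $N(u'')$ lies outside $N(u)\cup N(u')$.
Passing from triangle to triangle, we see that for any neighbour $u'$ of $0$, a cubic through $N(0)\cup N(u')$ contains all $45$ points.

Such a cubic exists: take one through eight points of $N(0)$ and one of the two points of $N(u')\setminus N(0)$, and apply Chasles's theorem twice.
It is unique, since a pencil of them would have a member through a fourth point of $L_0$, and that member would contain $L_0$.
Call it $\gamma(v)$. This proves (i).
If $v'$ is the image of $u'$, then $N(0)\cup N(u')$ consists of the points of $v$, of $v'$, and of their neighbours. This description is symmetric in $v$ and $v'$, which proves (ii).
\end{proof}

A regular vertex $v$ is \emph{flat} if $\gamma(v)$ is a union of lines, and \emph{curved} otherwise.
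For curved $v$, let $\lambda(v)$ be the irreducible component of $\gamma(v)$ of degree $2$ or $3$.
Since $v^*$ is not a component of $\gamma(v)$,
\begin{equation}\label{eq:two}
\text{at least two of the three points of a curved vertex $v$ lie on $\lambda(v)$.}
\end{equation}

\begin{lemma}\label{lem:axis}
Let $\sigma$ be an irreducible conic and $s\in Q\cap\sigma$. There is at most one line $\ell$ such that $\gamma(v)=\sigma\cup\ell$ for some regular vertex $v$ on $s^*$.
\end{lemma}

\begin{proof}
Take such a $v$ and use the notation of the previous proof.
Each $L_u$ has one of its three points on $\ell\setminus\sigma$ and two on $\sigma\setminus\ell$.
By symmetry, assume that $a_0\in\ell$ and $s=b_0$. Then $b_j,c_j\in\sigma$ for $|j|\le7$, and so $a_1\in\ell\setminus\sigma$.

For $i=0,1$, let $\iota_i$ be the involution of $\sigma$ that swaps the ends of each chord through $a_i$, and put $\tau=\iota_0\iota_1$.
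Then $\tau(b_j)=\iota_0(c_{-1-j})=b_{j+1}$ for $|j|\le6$.
A point $x\in\sigma$ is fixed by $\tau$ exactly when $\iota_0(x)=\iota_1(x)$, that is, when $x$ lies on $a_0a_1=\ell$.
So either of $\tau^{\pm1}$ determines $\ell$.

Put $S=Q\cap\sigma$. Joining points to $c_k$ gives a homeomorphism from the real points of $\sigma$ to the line $c_k^*$. It takes $S\setminus\{c_k\}$ to vertices, and for $k=0,1$ it takes $b_{-3},\dots,b_3$ to consecutive vertices.
Hence $b_{-3},\dots,b_3$ are consecutive both in $S\setminus\{c_0\}$ and in $S\setminus\{c_1\}$, and therefore in $S$.
Let $s_1,s_2,s_3$ be the three points following $s$ in $S$, for a fixed orientation of $\sigma$.
Then one of $\tau^{\pm1}$ is the projectivity of $\sigma$ that takes $(s,s_1,s_2)$ to $(s_1,s_2,s_3)$. This projectivity does not depend on $v$.
\end{proof}

For the rest of the section, fix an affine chart of the dual plane that contains all the vertices. The vertices on each line $a^*$ are then linearly ordered.
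A \emph{run} is a maximal sequence of consecutive regular vertices on $a^*$. There are at most $t_a+1$ runs on $a^*$.
By Lemma~\ref{lem:local}, all vertices of a run have the same cubic, and it contains all their points.

\subsection{Merging the local cubics}

\begin{prop}\label{prop:large}
Let $\eta>0$ and $n\ge C_\eta K$. If there are at least $\eta n^2$ curved vertices, then some irreducible conic or cubic contains at least $\eta n/2$ points of $Q$.
\end{prop}

\begin{proof}
In this proof all implied constants are absolute.
Call a flag $(a,v)$ \emph{marked} if $v$ is curved and $a\in\lambda(v)$. By \eqref{eq:two}, there are at least $2\eta n^2$ marked flags.
A marked flag $(a,v)$ is \emph{$r$-heavy} if at least $r^{3/4}$ vertices $w$ on $a^*$, each at most $r$ steps from $v$, are curved with $\lambda(w)=\lambda(v)$.
By \eqref{eq:two}, each such $w$ has a point $b\ne a$ on $\lambda(v)$, and different vertices $w$ give different points $b$.

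\medskip\noindent\emph{Claim. Let $r\ge6^{12}$ and $R=r^{4/3}\le n$. Then all but $O(n^2r^{-1/3})$ of the $r$-heavy flags are $R$-heavy.}
\medskip

Apply Lemma~\ref{lem:cut} to the dual lines with parameter $R$, and call the interiors of the triangles \emph{cells}.
A \emph{piece} is a non-empty intersection of a dual line with a cell. There are $O(n^2/R)$ pieces.
Each piece contains at most $R$ vertices, since each of its vertices lies on a further line meeting the cell.
Likewise each side of a triangle has at most $R$ vertices in its relative interior. So only $O(n^2/R)$ vertices lie in no cell.

Discard the $r$-heavy flags $(a,v)$ for which $v$ lies in no cell, or is among the first or last $\lceil r\rceil$ vertices of its piece of $a^*$.
A curved vertex belongs to three flags, so we discard $O(rn^2/R)=O(n^2r^{-1/3})$ flags.

Say that an irreducible conic or cubic $\lambda$ is \emph{large} in a cell $\Delta$ if the set
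\[ S(\lambda,\Delta)=\{b\in Q\cap\lambda: b^*\cap\Delta\ne\emptyset\} \]
has at least $6\sqrt R$ elements.
Let $(a,v)$ be a remaining $r$-heavy flag, with $v\in\Delta$. All vertices within $r$ steps of $v$ on $a^*$ lie in $\Delta$, so
\[ |S(\lambda(v),\Delta)|\ge r^{3/4}\ge6r^{2/3}=6\sqrt R. \]
Thus $\lambda(v)$ is large in $\Delta$, and $a\in S(\lambda(v),\Delta)$.

Two different curves $\lambda$ share at most nine points. By Lemma~\ref{lem:johnson}, for each cell $\Delta$ there are at most $2R$ pairs $(a,\lambda)$ with $\lambda$ large in $\Delta$ and $a\in S(\lambda,\Delta)$.
Hence, if we classify the remaining flags $(a,v)$ by the triple $(a,\lambda(v),\Delta)$, there are only $O(n^2/R)$ classes.
The classes with fewer than $R^{3/4}$ members contain $O(n^2R^{-1/4})=O(n^2r^{-1/3})$ flags in total.
In any other class every flag is $R$-heavy, because the vertices of the class lie on a single piece. This proves the claim.

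\medskip
Put $r_0=(n/K)^{1/2}$, which we may assume is at least $6^{12}$, and $r_{j+1}=r_j^{4/3}$. Let $r_J$ be the last term that is at most $n$.
A marked flag is $r_0$-heavy unless its vertex is among the last $\lceil r_0\rceil$ of its run. By \eqref{eq:t}, this excludes $O(r_0Kn)=O(n^2/r_0)$ flags.
By the claim, the number of marked flags that are not $r_J$-heavy is
\[ O\Bigl(\frac{n^2}{r_0}+n^2\sum_{j\ge0}r_j^{-1/3}\Bigr)=O\bigl(n^2r_0^{-1/3}\bigr), \]
which is at most $\eta n^2$ if $C_\eta$ is large.
So at least $\eta n^2$ flags are $r_J$-heavy. For each of them,
$|Q\cap\lambda(v)|\ge r_J^{3/4}\ge6r_J^{2/3}>6\sqrt n$.

Let $\Lambda$ be the set of curves $\lambda(v)$ that arise from these flags. Lemma~\ref{lem:johnson} gives $\sum_{\lambda\in\Lambda}|Q\cap\lambda|\le2n$.
By \eqref{eq:two}, a marked flag $(a,v)$ is determined by an ordered pair $(a,b)$ of points of $Q\cap\lambda(v)$. Therefore
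\[ \eta n^2\le\sum_{\lambda\in\Lambda}|Q\cap\lambda|^2\le2n\max_{\lambda\in\Lambda}|Q\cap\lambda|. \qedhere \]
\end{proof}

\subsection{Sets with many curved vertices}

\begin{prop}\label{prop:planar}
If $n\ge CK$ and there are $\Omega(n^2)$ curved vertices, then $Q$ is $O(K)$-close to a coset on an elliptic or acnodal cubic, or to a B\"or\"oczky set.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:large}, there is an irreducible conic or cubic $\lambda$ such that $S=Q\cap\lambda$ has $\Omega(n)$ points.
Call $b\in Q$ \emph{typical} if $t_b\le|S|/100$. By \eqref{eq:t}, all but $O(K)$ points are typical.

Let $b\notin\lambda$ be typical. Each vertex has at most three points in $S$. If the cubic of a run does not contain $\lambda$, then the vertices of that run have at most nine points in $S$ altogether.
Since $3t_b+9(t_b+1)<|S|/3$, we conclude that for more than two thirds of the points $s\in S$, the vertex $v=b^*\cap s^*$ is regular and $\lambda\subset\gamma(v)$.

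If $\lambda$ is a cubic, this is impossible, because $b\in\gamma(v)\setminus\lambda$. So every typical point lies on $\lambda$, and Lemma~\ref{lem:GT}(i) applies.

Suppose that $\lambda$ is a conic. For the points $s$ above we have $\gamma(v)=\lambda\cup\ell(s)$ with $b\in\ell(s)$, and by Lemma~\ref{lem:axis} the line $\ell(s)$ does not depend on $b$.
Any three typical points off $\lambda$ have such an $s$ in common, so they are collinear.
Hence all but $O(K)$ points of $Q$ lie on $\lambda\cup\ell$ for a single line $\ell$.

By averaging, some $s\in S\setminus\ell$ lies on only $O(K)$ ordinary lines.
Apart from $O(K)$ exceptions, each line joining $s$ to another point of $Q$ then contains exactly one point of $S\setminus\{s\}$ and exactly one point of $Q\cap\ell$.
So $\lambda$ and $\ell$ each contain $n/2\pm O(K)$ points of $Q$, and Lemma~\ref{lem:GT}(ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
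By Beck's theorem there are $\Omega(n^2)$ vertices, and $O(Kn)$ of them are irregular.
A run of $k$ flat vertices gives $2k$ points on three lines, so $k\le3M/2$. There are $O(Kn)$ runs, and hence $O(MKn)$ flat vertices.
So Proposition~\ref{prop:planar} applies. A B\"or\"oczky set is excluded because half of its points are collinear.
\end{proof}

\section{Ordinary planes}\label{sec:planes}

We begin with a reduction that applies to both Theorems~\ref{thm:main} and~\ref{thm:higher}.
We may assume that $P$ spans $\RP^d$.
As in \cite{BM}, project from any $d-2$ points of $P$ and apply the Kelly--Moser bound to the resulting $n-d+2$ points in the plane. Summing over the choices gives
\begin{equation}\label{eq:lower}
\text{$P$ has $\Omega(n^{d-1})$ ordinary hyperplanes.}
\end{equation}
Thus $K=\Omega(1)$, and we may replace $K$ by $\max\{K,1\}$.
If $n<CK$, then $P$ is $O(K)$-close to the empty set, which is a subset of a hyperplane.
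So from now on \emph{we assume that $P$ spans $\RP^d$, that $K\ge1$, and that $n\ge CK$}.

\subsection{Intermediate structure theorem}

\begin{lemma}[Intermediate structure theorem]\label{lem:inter}
Let $P$ be as in Theorem~\ref{thm:main}. Then one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item all but $O(K)$ points of $P$ lie in a plane;
\item for $\Omega(n)$ points $p\in P$, the set $Q_p$ is $O(K)$-close to a B\"or\"oczky set;
\item for $\Omega(n)$ points $p\in P$, the set $Q_p$ is $O(K)$-close to a coset on an elliptic or acnodal cubic.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that a plane $\Pi$ contains all but $k\le n/10$ points of $P$.
A point $x\in P\setminus\Pi$ spans $\binom{n-k}2$ different planes with pairs from $P\cap\Pi$. Each other point of $P\setminus\Pi$ lies on at most $(n-k)/2$ of them, as no three points are collinear.
So there are at least $k(n-k)(n-2k)/2\ge kn^2/3$ ordinary planes, and $k\le3K$.

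Now suppose that no plane contains $9n/10$ points of $P$. By Beck's theorem, every $Q_p$ spans $\Omega(n^2)$ lines.
Consider the triples $(p,q,\Pi)$, where $\Pi$ is a plane spanned by $P$ and $p,q$ are distinct points of $P\cap\Pi$.
For fixed $p$, these are the flags of the arrangement dual to $Q_p$. We call a triple regular, flat or curved according to the vertex of its flag.
There are $\Omega(n^3)$ triples.
The sets $Q_p$ have at most $3Kn^2$ ordinary lines in total, so by \eqref{eq:t} only $O(Kn^2)$ triples are irregular.

We claim that $(p,q,\Pi)$ and $(q,p,\Pi)$ cannot both be flat. Suppose that they are.
Order the planes spanned by $p$, $q$ and a third point of $P$ cyclically about the line $pq$. In this order they are the vertices on $\pi_p(q)^*$, and also the vertices on $\pi_q(p)^*$.
Take $\Pi$ and the six planes on either side of it.
By Lemma~\ref{lem:local}, each of these thirteen planes contains exactly two points of $P\setminus\{p,q\}$. The resulting set $X$ of $26$ points is covered by three planes through $p$, and also by three planes through $q$.
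Take one plane from each triple. If they differ, they meet in a line, which contains at most two points of $X$. If they coincide, the plane contains $pq$, and again it has at most two points of $X$.
So $|X|\le18$, a contradiction.

It follows that $\Omega(n^3)$ triples are curved.
Each $Q_p$ has fewer than $n^2$ vertices, and a curved vertex accounts for three triples. So $\Omega(n)$ of the sets $Q_p$ have $\Omega(n^2)$ curved vertices.
At most $3n/A$ of them have more than $AKn$ ordinary lines. Choose a large constant $A$ and apply Proposition~\ref{prop:planar} to the others.
\end{proof}

\subsection{Proof of the full structure theorem}

It remains to treat cases (ii) and (iii) of Lemma~\ref{lem:inter}.
We handle (iii) in every dimension. The first half of the proof follows \cite{LS1,LS2}. In the second half, Lemma~\ref{lem:cycle} replaces the invariant theory used there.

\begin{lemma}\label{lem:lift}
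Let $d\ge3$, and let $P$ be as in Theorem~\ref{thm:main} or~\ref{thm:higher}.
Suppose that for all $p$ in a set $P'\subset P$ of size $\Omega(n)$, the set $Q_p$ is $O(K)$-close to a coset $Y_p$ on an elliptic or acnodal curve $\gamma_p\subset\CP^{d-1}$.
Then $P$ is $O(K)$-close to a closed coset on an elliptic or acnodal curve of degree $d+1$.
\end{lemma}

\begin{proof}
Fix distinct $p,q\in P'$. The cones over $\gamma_p$ and $\gamma_q$ with vertices $p$ and $q$ are irreducible surfaces of degree $d$. They are distinct, since otherwise $\gamma_p$ would be a cone with vertex $\pi_p(q)$, and hence a line.
Their intersection contains all but $O(K)$ points of $P$, and its components have total degree at most $d^2$.
One component $\delta$ contains $\Omega(n)$ points of $P'$.

Let $\delta'$ be any component with more than $AK$ points of $P$, where $A$ is a large constant. It is a curve and not a line.
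For each $r\in P'$, the irreducible curve $\pi_r(\delta')$ shares more than $d^3$ points with $\gamma_r$, so it equals $\gamma_r$.
Taking $\delta'=\delta$ and $r\in\delta$ shows that $\delta$ lies in no hyperplane.
Lemma~\ref{lem:proj}(ii) now shows that $\delta$ is the only such component. So all but $O(K)$ points of $P$ lie on $\delta$.

By Lemma~\ref{lem:proj}(i), there is a set $P''\subset P'\cap\delta$ of $\Omega(n)$ smooth points $r$ for which $\pi_r\colon\delta\dashrightarrow\gamma_r$ is birational. Hence $\deg\delta=d+1$.
By B\'ezout's theorem $\delta$ equals its complex conjugate, and as it has a smooth real point, it has infinitely many real points.

If $\delta$ is elliptic, take any $r\in P''$. Then $\pi_r$ extends to a real isomorphism $\delta\to\gamma_r$, which is a group isomorphism followed by a translation.
The preimage $X$ of $Y_r$ is a coset that is $O(K)$-close to $P$.

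Otherwise $\delta$ has a real normalisation $\nu\colon\CP^1\to\delta$. For each $r\in P''$, the map $\pi_r\circ\nu$ is then a real normalisation of $\gamma_r$, which must be acnodal.
The coset $Y_r$ pulls back to a cycle $D_r\subset\RP^1$ whose poles map to the acnode of $\gamma_r$.
Each $D_r$ is $O(K)$-close to $\RP^1\cap\nu^{-1}(P)$, which has $n\pm O(K)$ points.
By Lemma~\ref{lem:cycle}, all the $D_r$ are equal and have the same poles $z,\bar z$.
A point $r\in P''$ is smooth and real, so it differs from $\nu(z)$ and $\nu(\bar z)$, and these two points have the same image under $\pi_r$.
If they were distinct, the line through them would contain all of $P''$, which is impossible.
So $\delta$ is acnodal, and $X=\nu(D_r)$ is a coset that is $O(K)$-close to $P$.

Finally, suppose that $X$ is not closed. Then the hyperplane through any $d$ points of $X$ has its remaining intersection with $\delta$ outside $X$.
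This gives $\Omega(n^d)$ different hyperplanes, each containing exactly $d$ points of $X$, all of them in $P$.
Each point of $P\setminus X$ lies on at most $n^{d-1}$ of them. So $\Omega(n^d)-O(Kn^{d-1})$ of them are ordinary, which contradicts $n\ge CK$.
\end{proof}

\begin{lemma}\label{lem:prism}
In case (ii) of Lemma~\ref{lem:inter}, $P$ is $O(K)$-close to a prism or an antiprism.
\end{lemma}

\begin{proof}
For each point $p$ in case (ii), the line of the B\"or\"oczky set lifts to a plane through $p$ containing $n/2\pm O(K)$ points of $P$. The conic lifts to an irreducible quadric cone $C_p$ with vertex $p$ that contains all but $O(K)$ of the other points.
Two planes share at most two points of $P$, so at most two planes arise.
Hence one plane $\Pi_1$ arises for all $p$ in a set $P_1\subset P\cap\Pi_1$ of size $\Omega(n)$.

\medskip\noindent\emph{Step 1: the points off $\Pi_1$.}
Fix distinct $p_1,p_2\in P_1$. The curve $C_{p_1}\cap C_{p_2}$ has degree at most $4$. Let $Z$ be the union of those of its components that contain more than $AK$ points of $P\setminus\Pi_1$, where $A$ is a large constant.
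Then $Z$ contains all but $O(K)$ points of $P\setminus\Pi_1$, and by B\'ezout's theorem $Z\subset C_p$ for every $p\in P_1$.
No component of $Z$ is a line or lies in $\Pi_1$. In particular $|Z\cap\Pi_1|\le4$, and we can choose $p\in P_1\setminus Z$.

If $\deg Z=3$, then $Z$ is irreducible and $\pi_p$ maps it onto a conic. This is impossible, because $p\notin Z$ and $2$ does not divide $3$.

If $\deg Z=4$, then $Z=C_{p_1}\cap C_{p_2}$, and all the cones lie in the pencil spanned by $C_{p_1}$ and $C_{p_2}$.
This pencil has more than four singular members, so all its members are singular.
Let $B$ be the symmetric matrix of $C_p$, which has rank $3$ and kernel $p$, and let $B'$ be that of another member.
The derivative of $\det(B+tB')$ at $t=0$ is a non-zero multiple of $p^TB'p$, and it vanishes. So $p$ lies on both quadrics, contradicting $p\notin Z$.

Thus $Z$ is an irreducible conic $\sigma_2$ in a real plane $\Pi_2\ne\Pi_1$. Put $\ell=\Pi_1\cap\Pi_2$.

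\medskip\noindent\emph{Step 2: the points on $\Pi_1$.}
By averaging, some $q\in(P\cap\sigma_2)\setminus\ell$ lies on only $O(Kn)$ ordinary planes. Project from $q$ onto $\Pi_1$.
The set $Q_q$ consists of $P\cap\Pi_1$, of $n/2\pm O(K)$ points on $\ell$, and of a set $E$ of $O(K)$ further points.
Since $P\cap\Pi_1$ has no three collinear points, $Q_q$ spans $\Omega(n^2)$ lines.

Let $v$ be a flat vertex for $Q_q$, and let $a$ be one of its points. The thirteen vertices within six steps of $v$ on $a^*$ have $26$ points other than $a$, all on the three lines of $\gamma(v)$.
None of these vertices is dual to $\ell$, as each has only three points. So at most $13$ of the $26$ points lie on $\ell$. At most six lie in $P\cap\Pi_1$. Hence one of them is a point $e\in E$, and $v$ is within six steps of $a^*\cap e^*$ on $a^*$.
This leaves at most $13|E|n=O(Kn)$ flat vertices.

So there are $\Omega(n^2)$ curved vertices, and Proposition~\ref{prop:planar} applies to $Q_q$.
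Since $\ell$ contains about half of its points, $Q_q$ is $O(K)$-close to a B\"or\"oczky set $V_1\cup D_1$ with $D_1\subset\ell$.
The polygon $V_1$ lies on a conic $\sigma_1\subset\Pi_1$ and is $O(K)$-close to $P\cap\Pi_1$.

\medskip\noindent\emph{Step 3: aligning the polygons.}
Choose $p\in P_1\cap V_1$, and project from $p$ onto $\Pi_2$.
The set $Q_p$ is $O(K)$-close to a B\"or\"oczky set $V_2\cup D_2$, where $D_2\subset\ell$ and $V_2\subset\sigma_2$, and $V_2$ is $O(K)$-close to $P\setminus\Pi_1$.
The cycle $D_2$ is $O(K)$-close to $\pi_p(V_1\setminus\{p\})$, which is $D_1$ with one point removed.
By Lemma~\ref{lem:cycle}, $D_1=D_2$ and $\sigma_1\cap\ell=\sigma_2\cap\ell$.

Choose affine coordinates in which $\Pi_1$ and $\Pi_2$ are the planes $z=\pm1$ and the common poles are their circular points at infinity.
Then $\sigma_1$ and $\sigma_2$ are circles, and $V_1$ and $V_2$ are regular $m$-gons, where $m=|D_1|$.
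Among the projective transformations that fix $\ell$ pointwise and preserve both planes, we can find one that translates and scales the two planes independently in any prescribed way.
So we may assume that both circles have radius $1$ and centre on the $z$-axis, with a vertex of $V_1$ at angle $0$ and a vertex of $V_2$ at angle $\theta$.
The direction of the chord between angles $\alpha$ and $\beta$ determines, and is determined by, $\alpha+\beta$ modulo $2\pi$.
Thus $D_1=D_2$ gives $2\theta\in(2\pi/m)\mathbb Z$, and $V_1\cup V_2$ is a prism or an antiprism.
\end{proof}

Lemmas~\ref{lem:inter}, \ref{lem:lift} and~\ref{lem:prism} together prove Theorem~\ref{thm:main}.

\section{Ordinary hyperplanes and circles}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
We use induction on $d$, starting from Theorem~\ref{thm:main}, and make the reduction at the start of Section~\ref{sec:planes}.
At least $n/2$ points $p\in P$ lie on at most $2dKn^{d-2}$ ordinary hyperplanes.
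For each of them, $Q_p$ satisfies the hypotheses in dimension $d-1$ with $O(K)$ in place of $K$. So $Q_p$ is $O(K)$-close to one of the listed configurations.
If this configuration lies in a hyperplane for some $p$, then all but $O(K)$ points of $P$ lie in a hyperplane, and we are done.

If it is a prism or an antiprism, then $d=4$ and $p$ lies on two hyperplanes that each contain $n/2\pm O(K)$ points of $P$.
Two hyperplanes share at most three points of $P$. So the same two hyperplanes occur for every such $p$, and there are at most three such $p$.
In the remaining case, Lemma~\ref{lem:lift} applies to at least $n/2-3$ points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The lower bound follows from \eqref{eq:lower} and Theorems~\ref{thm:main} and~\ref{thm:higher}.
For the upper bound, let $X$ attain $\operatorname{dist}(P)$. Since $\operatorname{dist}(P)\le n$, we have $|X|\le2n$.
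Any point of space lies on at most $n^{d-1}$ hyperplanes spanned by $P$. An ordinary hyperplane of $P$ that avoids $P\tri X$ is spanned by $X$ and contains exactly $d$ of its points. So it suffices to show that $X$ has $O(n^{d-1})$ such hyperplanes.

A subset of a hyperplane has at most one.
For a prism or an antiprism, the plane through two points of one polygon and one point of the other contains a fourth point unless it is tangent to the second circle. This gives $O(n^2)$ ordinary planes.
For a closed coset, the points of an ordinary hyperplane can be ordered so that $2x_1+x_2+\dots+x_d=\omega$, and then $x_1,\dots,x_{d-1}$ determine $x_d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circles}]
We may assume that $n\ge CK$. The lifted set has no three collinear points. Its ordinary planes come from ordinary circles or from three-point lines, and there are at most $n^2/6$ of the latter.
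Apply Theorem~\ref{thm:main} with $K+1$ in place of $K$.
In case (i), keep only the points on the sphere. In cases (ii) and (iii), each conic or quartic carrying the configuration has $\Omega(n)$ points on the sphere, so it lies on the sphere by B\'ezout's theorem.
\end{proof}

\end{document}
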